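\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\sgn}{sgn}

\title{Positivity of the cumulant formula for the free anti-commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

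\begin{document}

\begin{abstract}
Perales expressed the free cumulants of the anti-commutator $ab+ba$ of two free random variables as a sum over non-crossing partitions whose graphs are bipartite cacti. We refine this sum by weighting edges and cycles, and we obtain it as a limit of power sums of explicit polynomials. When $a$ is free regular and $b$ is freely infinitely divisible, we prove that these polynomials have only real zeros, so that the sum is the moment sequence of a positive measure. Consequently $\alpha ab+\bar\alpha ba$ is freely infinitely divisible for every $\alpha\in\cc$, with no assumption on moments. The theorems of Arizmendi, Hasebe and Sakuma on products and commutators appear as extreme cases. Up to a sign, free regular laws are the only compactly supported ones whose whole convolution semigroup has this property. We also count the partitions in Perales' formula by their number of blocks.
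\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The anti-commutator and infinite divisibility}

Let $a$ and $b$ be free random variables. Nica and Speicher computed the free cumulants of the product $ab$ and of the commutator $i(ab-ba)$, see \cite{NS98,NS}. Their method reaches the anti-commutator $ab+ba$ when both laws are symmetric. For general laws there are analytic equations \cite{Vas}, the linearization algorithm \cite{BMS}, and formulas in Boolean cumulants \cite{FMNS,LS}. The solution in free cumulants is due to Perales \cite{Per}, and it was carried to second order in \cite{MGP}.

\begin{defi}[\cite{Per}]
For $\pi\in\NC(2n)$, let $\GG_\pi$ be the multigraph on the blocks of $\pi$ whose $k$-th edge joins the block of $2k-1$ to the block of $2k$, for $1\le k\le n$. Let $\XX_{2n}$ consist of those $\pi$ for which $\GG_\pi$ is connected and bipartite. For $\pi\in\XX_{2n}$ we write $\pi=\pi'\sqcup\pi''$ for the bipartition, with the block of $1$ in $\pi'$.
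\end{defi}

Put $\kappa_{\pi'}(a):=\prod_{V\in\pi'}\kappa_{|V|}(a)$, and similarly for the other products. The main theorem of \cite{Per} is the identity
\begin{equation}\label{eq.perales}
\kappa_n(ab+ba)=\sum_{\pi\in\XX_{2n}}\big(\kappa_{\pi'}(a)\kappa_{\pi''}(b)+\kappa_{\pi'}(b)\kappa_{\pi''}(a)\big).
\end{equation}

The corresponding formulas for the product and the commutator are known to have a further property: they preserve positive definiteness. A compactly supported law is freely infinitely divisible (FID) exactly when $(\kappa_n)_{n\ge2}$ is the moment sequence of a positive measure. A law is \emph{free regular} if it is FID and all its free convolution powers live on $[0,\infty)$. Examples are the free Poisson laws, the compound free Poisson laws with positive jumps, and the positive free stable laws.

Arizmendi, Hasebe and Sakuma \cite{AHS} proved that the multiplicative convolution of a free regular law with an FID law is FID, and that the commutator of two free FID variables is FID. Ejsmont and Lehner \cite{EL} showed that sums of commutators are the only quadratic forms that preserve infinite divisibility without further hypotheses. More recent work treats $b+i(bs-sb)$ with $s$ semicircular \cite{PS} and polynomials in $R$-diagonal elements \cite{KPZ}. For the anti-commutator, the only general positive result we know of concerns symmetric laws, where $ab+ba$ is distributed as the commutator.

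Although \eqref{eq.perales} has positive coefficients, some hypothesis is needed.

\begin{exm}\label{exm.semi}
Let $a,b$ be semicircular with mean $2$ and variance $1$, so both are positive and FID. Only paths and even cycles contribute to \eqref{eq.perales}, and $\kappa_n(ab+ba)=n2^{n+2}+1+(-1)^n$. Hence $\kappa_2\kappa_4=34\cdot258<96^2=\kappa_3^2$, and $ab+ba$ is not FID. This is a variant of Eisenbaum's observation \cite{Eis} on squares of non-centred semicircular elements.
\end{exm}

\subsection{A positivity theorem for the formula}

We work with a weighted version of \eqref{eq.perales}.

\begin{defi}
For $\pi\in\XX_{2n}$, let $o=o(\pi)$ be the number of odd integers lying in blocks of $\pi'$. For $\alpha,\beta\in\cc$ and $\sigma\ge0$ we set, with $0^0=1$,
\begin{equation}\label{eq.K}
K_n^\sigma:=\sum_{\pi\in\XX_{2n}}\sigma^{n+1-|\pi|}\Big(\alpha^{o}\beta^{n-o}\kappa_{\pi'}(a)\kappa_{\pi''}(b)+\beta^{o}\alpha^{n-o}\kappa_{\pi'}(b)\kappa_{\pi''}(a)\Big).
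\end{equation}
Throughout the paper, $\gamma:=\alpha+\beta$ and $\theta:=\alpha\beta$.
\end{defi}

The graph $\GG_\pi$ is a cactus \cite{Per}, and $n+1-|\pi|$ is its number of simple cycles. The choice $\alpha=\beta=\sigma=1$ gives the sum in \eqref{eq.perales}.

\begin{thm}\label{thm.main}
Let $a,b$ be free random variables.
\begin{enumerate}
\item[1.] For all $\alpha,\beta\in\cc$ one has $\kappa_n(\alpha ab+\beta ba)=K^1_n$.
\item[2.] Suppose that $a,b$ are bounded and self-adjoint, that $a$ is free regular and that $b$ is FID. If $\gamma\in\rr$, $\theta\ge0$ and $\sigma\ge0$, then there is a compactly supported finite positive measure $\nu$ on $\rr$ such that
\[
K_n^\sigma=\int x^{n-2}\,d\nu(x)\qquad\forall n\ge2.
\]
\end{enumerate}
\end{thm}

Part 1 is a direct extension of \eqref{eq.perales}, and the new content is part 2. It covers $\beta=\bar\alpha$, and also the non-self-adjoint elements $ab+q\,ba$ with $q\ge0$. The case $q=0$ is the product theorem of \cite{AHS} for bounded variables. In the self-adjoint case boundedness can be dropped.

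\begin{thm}\label{thm.fid}
Let $a,b$ be free self-adjoint random variables, possibly unbounded. If $a$ is free regular and $b$ is FID, then $\alpha ab+\bar\alpha ba$ is FID for every $\alpha\in\cc$. In particular, $ab+ba$ is FID.
\end{thm}

Free regularity is the right hypothesis on $a$, in the following sense.

\begin{thm}\label{thm.converse}
Let $a$ be bounded and FID, and for $T>0$ let $a_T$ have the free cumulants $T\kappa_n(a)$. The following are equivalent.
\begin{enumerate}
\item[1.] Either $a$ or $-a$ is free regular.
\item[2.] For every $T>0$ and every bounded FID variable $b$ free from $a_T$, the anti-commutator $a_Tb+ba_T$ is FID.
\end{enumerate}
\end{thm}

\subsection{Rephrasing in terms of polynomials}

The positivity in Theorem \ref{thm.main} comes from a finite statement.

\begin{defi}
For a finite list $\bt=(t_i)$ of real numbers, define $E_{f,c}(\bt)$ by
\[
\prod_i(1+t_ix+t_i^2y)=\sum_{f,c\ge0}E_{f,c}(\bt)\,x^fy^c.
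\]
Given two lists $\bt,\bs$ and an integer $M\ge0$, put $(M)_c:=M(M-1)\cdots(M-c+1)$ and
\begin{equation}\label{eq.P}
P_{\bt,\bs,M}(z):=\sum_{f,c\ge0}f!\,c!\,(M)_c\,(-\gamma z)^f(-\theta z^2)^c\,E_{f,c}(\bt)E_{f,c}(\bs).
\end{equation}
\end{defi}

We show in Proposition \ref{prop.limit} that the normalized power sums of the reciprocal zeros of these polynomials converge to $K_n^\sigma$. The central step is then the following.

\begin{thm}\label{thm.real}
If $\gamma\in\rr$, $\theta\ge0$ and all $t_i\ge0$, then $P_{\bt,\bs,M}$ has only real zeros, for every real list $\bs$ and every integer $M\ge0$.
\end{thm}

\begin{rem}
Passing from real-rooted polynomials to free probability is the theme of finite free probability \cite{MSS}. Our expansion of $\log P_{\bt,\bs,M}$ follows the one that Arizmendi, Garza-Vargas and Perales \cite{AGP} gave for products. A weight of the form $c!\,(M)_c$ also occurs in Campbell's formula for the finite free commutator \cite{Cam}. The proof of Theorem \ref{thm.real} is inspired by the monotone column permanent theorem of Br\"and\'en, Haglund, Visontai and Wagner \cite{BHVW}; see Remark \ref{rem.mcp}.
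\end{rem}

\subsection{Some consequences}

Letting $\gamma$ tend to $0$ removes the regularity hypothesis. The next result contains the commutator theorem of \cite{AHS} and the infinite divisibility result of \cite{PS}.

\begin{cor}\label{cor.comm}
If $a,b$ are free and FID, then $\lambda b+i(ab-ba)$ is FID for every $\lambda\in\rr$.
\end{cor}

In \cite{Per}, the inverse Kreweras complements of the partitions in $\XX_{2n}$ form a set $\YY_{2n}$. Its level $\YY_{2n}^{(r)}$ corresponds to the partitions of $\XX_{2n}$ with $n+1-r$ blocks. The two extreme levels are counted there, and a closed formula for the others is left open.

\begin{cor}\label{cor.levels}
The sequence $1,|\YY_2|,|\YY_4|,\ldots=1,1,5,26,155,987,\ldots$ is the moment sequence of a probability measure on $\rr$. Moreover, for $r\ge1$,
\[
|\YY_{2n}^{(r)}|=\frac{n}{2r}\sum_{c=r}^{\lfloor n/2\rfloor}\frac{2^{n-2c}}{n-c}\binom{c-1}{r-1}\binom{n-2c+r-1}{r-1}\binom{2n-2c}{n-2c+r-1}.
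\]
\end{cor}

Two questions are not settled here. We do not know whether $T=1$ alone suffices in Theorem \ref{thm.converse}. We also do not know whether $(K_n^\sigma)_{n\geq1}$, with $\alpha=\beta=1$ and $0<\sigma<1$, is the cumulant sequence of a probability measure for every $a\ge0$ and every self-adjoint $b$.

Five sections follow. Section \ref{sec.prelim} lists the results that we quote. Section \ref{sec.formula} rewrites \eqref{eq.K} as a sum over triples of permutations. Section \ref{sec.poly} connects that sum with the polynomials \eqref{eq.P} and proves Theorem \ref{thm.real}. Theorems \ref{thm.main}, \ref{thm.fid} and \ref{thm.converse} are proved in Section \ref{sec.fid}, and the two corollaries in Section \ref{sec.app}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Partitions and permutations}

We write $\#S$ for the number of cycles of a permutation $S$, and we compose from right to left. A partition is identified with the permutation that runs through each block in increasing order. We use two standard facts.

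First, let $\zeta=(1\,2\cdots m)$. A permutation $S$ of $\{1,\dots,m\}$ comes from a non-crossing partition if and only if
\begin{equation}\label{eq.biane}
\#S+\#(S^{-1}\zeta)=m+1,
\end{equation}
see \cite{Bia} or \cite[Lecture 23]{NS}. Second, if $S_1,\dots,S_k$ generate a transitive group on $m$ points, then by the Riemann--Hurwitz formula \cite[Chapter 1]{LZ}
\begin{equation}\label{eq.euler}
\#S_1+\dots+\#S_k+\#(S_1\cdots S_k)\le(k-1)m+2.
\end{equation}

\subsection{Free cumulants and infinite divisibility}

Our reference for free cumulants is \cite{NS}. We put $R_a(u):=\sum_{d\ge1}\kappa_d(a)u^{d-1}$. A sequence $(k_n)_{n\ge1}$ is \emph{conditionally positive definite} if the matrix $(k_{i+j})_{i,j\ge1}$ is positive semidefinite. This property is preserved by termwise limits, and by multiplying $k_n$ by $uv^n$ with $u,v>0$. If also $|k_n|\le C^n$, then Hamburger's theorem gives
\[
k_n=\int x^{n-2}\,d\nu(x)\qquad(n\ge2)
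\]
for a finite positive measure $\nu$ on $[-C,C]$.

A bounded self-adjoint variable is FID if and only if its free cumulants are conditionally positive definite \cite[Lecture 13]{NS}. A law is free regular if and only if its free L\'evy--Khintchine representation is that of a subordinator \cite{AHS}. For bounded $a$ this says that
\begin{equation}\label{eq.regular}
\kappa_n(a)=\int x^{n-1}\,d\nu_a(x)\qquad(n\ge1),
\end{equation}
where $\nu_a$ is a compactly supported finite positive measure on $[0,\infty)$.

Unbounded variables are self-adjoint operators affiliated with a tracial von Neumann algebra. The FID laws form a weakly closed set \cite{BV,BT}. Truncating the L\'evy measure exhibits each FID law as a weak limit of compactly supported FID laws, and these are free regular if the original law is.

For a list $\bt$ we write $p_d(\bt):=\sum_it_i^d$.

\begin{lemma}\label{lem.approx}
Let $a$ be bounded and FID. Then $(\kappa_d(a))_{d\ge1}$ is a termwise limit of sequences $(p_d(\bt)/N)_{d\ge1}$, with $\bt$ a finite real list and $N$ a positive integer. If $a$ is free regular, the lists may be taken positive.
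\end{lemma}

\begin{proof}
In the free regular case, approximate $\nu_a$ in \eqref{eq.regular} by finitely supported measures $\nu$ on a bounded subset of $(0,\infty)$ for which every $\nu(\{x\})/x$ is rational. Let $N$ be a common denominator, and repeat $x$ in the list $N\nu(\{x\})/x$ times.

In general, do the same with the measure that represents $(\kappa_d)_{d\ge2}$, avoiding $0$ and using $\nu(\{x\})/x^2$. If the first term is off by $\delta$, append $kN$ entries equal to $\delta/k$. This adds $\delta^dk^{1-d}$ to $p_d/N$, and we let $k\to\infty$.
\end{proof}

\subsection{Zeros of polynomials}

Let $\hh$ be the open upper half-plane. We need two classical theorems, see \cite{Wag}.

The \emph{Grace--Walsh--Szeg\H{o} theorem} concerns a symmetric polynomial $F$ that is affine in each variable. If $w_1,\dots,w_k$ lie in an open half-plane, then $F(w_1,\dots,w_k)=F(w,\dots,w)$ for some $w$ in that half-plane.

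\emph{Hurwitz's theorem} concerns a coefficientwise limit of polynomials of bounded degree that have no zeros in $\hh^k$. The limit either has no zeros in $\hh^k$ or vanishes identically.

\section{A weighted formula for the anti-commutator}\label{sec.formula}

\begin{proof}[Proof of Theorem \ref{thm.main}, part 1]
We follow \cite{Per}. Expand $\kappa_n(\alpha ab+\beta ba)$ by multilinearity and apply the formula for cumulants with products as arguments \cite[Lecture 11]{NS}. The result is a sum over choices of $ab$ or $ba$ in each of the $n$ entries, and over those $\pi\in\NC(2n)$ for which $\GG_\pi$ is connected.

By freeness, a term vanishes unless each block of $\pi$ carries a single letter. The remaining terms are therefore the proper colourings of $\GG_\pi$ by $a$ and $b$. There are two of them if $\pi\in\XX_{2n}$, and none otherwise. The $k$-th entry is $ab$, with coefficient $\alpha$, exactly when the block of $2k-1$ has colour $a$. This gives \eqref{eq.K} with $\sigma=1$.
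\end{proof}

We now give a form of \eqref{eq.K} that does not refer to the order of $\{1,\dots,2n\}$.

\begin{defi}
Fix disjoint sets $X,Y$ of sizes $f,c$. A \emph{triple} $(\xi,\eta,\rho)$ consists of permutations $\xi,\eta$ of $X\sqcup Y$ and a permutation $\rho$ of $Y$. It is \emph{transitive} if $\xi$, $\eta$ and $\rho$, the last extended by the identity, generate a transitive group. The \emph{degree} of a cycle $V$ of $\xi$ or $\eta$ is $d(V):=|V\cap X|+2|V\cap Y|$. We write $\kappa_\xi(a):=\prod_{V\in\xi}\kappa_{d(V)}(a)$, and similarly $\kappa_\eta(b)$.
\end{defi}

Join each point of $X\sqcup Y$ to the cycles of $\xi,\eta,\rho$ that contain it. This graph has $2f+3c$ edges, and it is connected when the triple is transitive. Hence a transitive triple satisfies
\begin{equation}\label{eq.tree}
\#\xi+\#\eta+\#\rho\le f+2c+1.
\end{equation}
Let $\TT_{f,c}$ be the set of transitive triples for which equality holds.

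\begin{prop}\label{prop.triples}
For every $n\ge1$,
\begin{equation}\label{eq.triples}
K_n^\sigma=\sum_{f+2c=n}\frac{n\,\gamma^f\theta^c}{f!\,c!}\sum_{(\xi,\eta,\rho)\in\TT_{f,c}}\sigma^{\#\rho}\,\kappa_\xi(a)\,\kappa_\eta(b).
\end{equation}
\end{prop}

The proof uses the following description of the connected graphs $\GG_\pi$. Let $\tau:=(1\,2)(3\,4)\cdots(2n-1\ 2n)$.

\begin{lemma}\label{lem.map}
A permutation $S$ of $\{1,\dots,2n\}$ comes from a partition $\pi\in\NC(2n)$ with $\GG_\pi$ connected if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $S$ and $\tau$ generate a transitive group;
\item[(b)] $\#S+\#(S\tau)=n+2$;
\item[(c)] the odd integers lie in one cycle of $S\tau$, in increasing cyclic order.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (a) expresses connectedness, so assume it. Put $\phi=S\tau$, $\zeta=(1\,2\cdots2n)$ and $\delta=(1\,3\cdots2n-1)$. Since $\zeta=\delta\tau$, the permutation $S^{-1}\zeta$ is conjugate to $\phi^{-1}\delta$.

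Let $\phi_0$ be the first-return map of $\phi$ on the odd integers. The first-return map of $\phi^{-1}\delta$ is $\phi_0^{-1}\delta$. The permutations $\phi$ and $\phi^{-1}\delta$ have the same number of cycles without odd integers. Thus
\[
\#(\phi^{-1}\delta)-\#\phi=\#(\phi_0^{-1}\delta)-\#\phi_0\le n-1,
\]
with equality exactly when $\phi_0=\delta$, which is (c). Together with \eqref{eq.euler} this gives
\[
\#S+\#(S^{-1}\zeta)\le\#S+\#\phi+n-1\le2n+1.
\]
So \eqref{eq.biane} holds if and only if (b) and (c) both hold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.triples}]
Consider $n$ directed edges, each edge $e$ having a tail $e^-$ and a head $e^+$, and let $\tau$ exchange the two ends of every edge. A \emph{diagram} is a permutation $S$ of the $2n$ ends, with its cycles coloured $a$ or $b$, such that:
\begin{itemize}
\item the two ends of each edge have different colours;
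\item conditions (a) and (b) hold;
\item all tails lie in one cycle of $S\tau$, called the \emph{outer face}.
\end{itemize}
The other cycles of $S\tau$ are the \emph{inner faces}. Diagrams are considered up to renaming the edges.

Given a marked edge, number the edges in the order in which their tails occur on the outer face, starting from the marked one. Call the tail and head of the $k$-th edge $2k-1$ and $2k$. By Lemma \ref{lem.map}, this identifies diagrams having a marked edge with the terms of \eqref{eq.K}. An edge has weight $\alpha$ or $\beta$ according as its tail has colour $a$ or $b$. By (b), each inner face has weight $\sigma$.

\smallskip
\textbf{From diagrams to triples.} Call $e$ \emph{flexible} if $e^+$ lies on the outer face, and \emph{rigid} otherwise. If $e$ is rigid, then $S(e^-)=S\tau(e^+)$ lies on an inner face, so it is the head of a rigid edge $e^*$. The map $e\mapsto e^*$ permutes the rigid edges, and its cycles correspond to the inner faces. The tails of $e$ and $e^*$ have different colours.

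Let $X$ be the set of flexible edges, let $Y$ be the set of rigid edges whose tail has colour $a$, and put $\rho(e):=e^{**}$ for $e\in Y$. Then $n=f+2c$, there are $\#\rho$ inner faces, and the rigid edges have total weight $\theta^c$.

The ends of rigid edges fall into pairs that are consecutive in $S$. Each $e\in Y$ gives the pair $(e^-,(e^*)^+)$ of colour $a$ and the pair $((e^*)^-,(e^{**})^+)$ of colour $b$. Replace each of these pairs by the letter $e$, and each end of a flexible edge by that edge. The cycles of $S$ of colours $a$ and $b$ then become permutations $\xi$ and $\eta$ of $X\sqcup Y$, and the length of a cycle of $S$ becomes its degree.

For $e\in Y$, the edge $e^*$ joins the two pairs labelled $e$. The edge $e$ joins the $a$-pair labelled $e$ to the $b$-pair labelled $\rho^{-1}(e)$. Hence (a) is equivalent to transitivity of the triple. By (b), we have $(\xi,\eta,\rho)\in\TT_{f,c}$.

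\smallskip
\textbf{From triples to diagrams.} Take a triple in $\TT_{f,c}$ and a direction for each element of $X$. Create two edges $e,e^*$ for each $e\in Y$, set $e^{**}:=\rho(e)$, and undo the replacement above. This gives a coloured permutation $S$ that satisfies (a).

The heads of the $2c$ new edges form $\#\rho$ cycles of $S\tau$, and at least one further cycle contains a tail. By \eqref{eq.euler},
\[
n+2\ge\#S+\#(S\tau)\ge\#\xi+\#\eta+\#\rho+1=n+2.
\]
So (b) holds and there is exactly one further cycle, which contains all the tails. We have obtained a diagram, and the two constructions are mutually inverse.

\smallskip
Finally, count diagrams with a marked edge in which the sets $X$ and $Y$ are numbered. Each term of \eqref{eq.K} occurs $f!\,c!$ times. Each triple occurs with $n$ choices of marked edge and with all directions on $X$, and the directions have total weight $\gamma^f$. This proves \eqref{eq.triples}.
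\end{proof}

\section{Detailed study of the polynomials \texorpdfstring{$P_{\bt,\bs,M}$}{P}}\label{sec.poly}

\subsection{Power sums}

\begin{prop}\label{prop.limit}
Suppose that $\kappa_d(a)=p_d(\bt)/N_0$ and $\kappa_d(b)=p_d(\bs)/N_0$ for all $d$. For $N=kN_0$, let $P_N$ be the polynomial \eqref{eq.P} formed with $M=\lfloor\sigma N\rfloor$ and with the lists $\bt,\bs$ repeated $k$ times. Write $P_N(z/N)=\prod_j(1-x_jz)$. Then
\[
\lim_{k\to\infty}\frac1N\sum_jx_j^n=K_n^\sigma\qquad\forall n\ge1.
\]
\end{prop}

\begin{proof}
For any list $\bt$, the number $f!\,c!\,E_{f,c}(\bt)$ is the sum of
\[
\prod_{x\in X}t_{\iota(x)}\prod_{y\in Y}t_{\iota(y)}^2
\]
over injective maps $\iota$ from $X\sqcup Y$ to the index set of $\bt$. For an arbitrary map $\iota$, the sum of $\sgn\xi$ over the permutations with $\iota\circ\xi=\iota$ equals $1$ if $\iota$ is injective and $0$ otherwise. Therefore
\[
f!\,c!\,E_{f,c}(\bt)=\sum_\xi\sgn(\xi)\prod_{V\in\xi}p_{d(V)}(\bt).
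\]
In the same way, $(M)_c=\sum_\rho\sgn(\rho)M^{\#\rho}$.

The repeated lists have power sums $N\kappa_d(a)$ and $N\kappa_d(b)$. Abbreviate $n=f+2c$ and $v=\#\xi+\#\eta+\#\rho$. The three signs multiply to $(-1)^{c+v}$, so
\[
P_N(z/N)=\sum_{f,c}\frac{\gamma^f\theta^cz^{n}}{f!\,c!}\sum_{(\xi,\eta,\rho)}(-1)^{f+v}N^{v-n}\Big(\frac MN\Big)^{\#\rho}\kappa_\xi(a)\kappa_\eta(b).
\]
The summand is multiplicative over the orbits of the triple. By the exponential formula, $\log P_N(z/N)$ is the same sum restricted to transitive triples.

By \eqref{eq.tree}, these triples have $v-n\le1$. Equality holds exactly on $\TT_{f,c}$, where the sign is $-1$. Proposition \ref{prop.triples} now shows that $-\frac1N\log P_N(z/N)$ converges coefficientwise to $\sum_nK_n^\sigma z^n/n$.
\end{proof}

\subsection{Real zeros}

We will write $P_{\bt,\bs,M}$ as a limit of weighted permanents whose columns are combinations of three fixed vectors. Let $V$ be a complex vector space with basis $\one,\bg,\bh$. In the arguments of a multilinear form, $v^k$ stands for $k$ copies of $v$.

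\begin{defi}
A symmetric $m$-linear form $\Phi$ on $V$ is \emph{admissible} if $\Phi(\one^m)\ne0$ and
\[
\Phi\big((w\one+\bg)^k,(w'\one+\bh)^{m-k}\big)\ne0\qquad\text{for all }0\le k\le m\text{ and }w,w'\in\hh.
\]
\end{defi}

\begin{lemma}\label{lem.cone}
Let $\Phi$ be admissible and let $v_j=w_j\one+\lambda_j\bg+\mu_j\bh$, with $w_j\in\hh$ and $\lambda_j,\mu_j\ge0$. Then $\Phi(v_1,\dots,v_m)\ne0$.
\end{lemma}

\begin{proof}
Call an index $j$ \emph{pure} if $(\lambda_j,\mu_j)$ is $(1,0)$ or $(0,1)$. We use induction on the number of indices that are not pure.

If all indices are pure, they form two groups. The value of $\Phi$ is affine in each $w_j$ and symmetric within each group. Applying the Grace--Walsh--Szeg\H{o} theorem to each group reduces the claim to admissibility.

Otherwise, suppose that the index $1$ is not pure, and put $\ell(v):=\Phi(v,v_2,\dots,v_m)$. By induction, $\ell(w\one+\bg)$ and $\ell(w\one+\bh)$ are non-zero for all $w,w_2,\dots,w_m\in\hh$. As a polynomial in $w_2,\dots,w_m$,
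\[
\ell(\one)=\lim_{R\to\infty}\frac{\ell(iR\one+\bg)}{iR},
\]
and its coefficient of $w_2\cdots w_m$ is $\Phi(\one^m)\ne0$. By Hurwitz's theorem, $\ell(\one)\ne0$ on $\hh^{m-1}$.

Now $w+\ell(\bg)/\ell(\one)\ne0$ for every $w\in\hh$, so $\ell(\bg)/\ell(\one)$ has non-negative imaginary part. The same holds for $\ell(\bh)/\ell(\one)$. Hence $\ell(v_1)/\ell(\one)\in\hh$.
\end{proof}

The next lemma is the only place where positivity of the $t_i$ is used.

\begin{lemma}\label{lem.perm}
Fix $z\in\hh$ and $t_1,\dots,t_m>0$. Map $V$ linearly to $\cc^m$ by
\[
\one\mapsto(1)_i,\qquad\bg\mapsto\Big(\frac{-1}{zt_i}\Big)_i,\qquad\bh\mapsto(zt_i)_i.
\]
Let $\Phi(v_1,\dots,v_m)$ be the permanent of the matrix whose columns are the images of $v_1,\dots,v_m$. Then $\Phi$ is admissible.
\end{lemma}

\begin{proof}
We have $\Phi(\one^m)=m!$. For $w,w'\in\hh$, with $e_k$ the elementary symmetric polynomial,
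\[
\Phi\big((w\one+\bg)^k,(w'\one+\bh)^{m-k}\big)=k!\,(m-k)!\;e_k(r_1,\dots,r_m)\prod_i(w'+zt_i),
\]
where
\[
r_i:=\frac{w-1/(zt_i)}{w'+zt_i}.
\]
The numerator and denominator of $r_i$ lie in $\hh$. Take all arguments in $(0,\pi)$, and put
\[
\vartheta=\arg z,\qquad \phi(t)=\arg\big(w-1/(zt)\big),\qquad\psi(t)=\arg(w'+zt).
\]
As $t$ increases from $0$ to $\infty$, both points move along half-lines. So $\phi$ moves monotonically from $\pi-\vartheta$ to $\arg w$, and $\psi$ moves monotonically from $\arg w'$ to $\vartheta$.

The total changes $\arg w-\pi+\vartheta$ and $\vartheta-\arg w'$ both lie in the interval $J=(\vartheta-\pi,\vartheta)$, which contains $0$. Hence, for $t<t'$, both $\phi(t')-\phi(t)$ and $\psi(t')-\psi(t)$ lie in $J$. Since $J$ has length $\pi$, any two of the numbers $\phi(t_i)-\psi(t_i)$ differ by less than $\pi$.

It follows that $r_1,\dots,r_m$ lie in an open half-plane bounded by a line through $0$. By the Grace--Walsh--Szeg\H{o} theorem, $e_k(r_1,\dots,r_m)=\binom mkr^k$ for some $r$ in this half-plane, and this is non-zero.
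\end{proof}

It remains to insert the factor $(M)_c$, which accounts for the cycles of the cactus.

\begin{lemma}\label{lem.weight}
Let $\Phi$ be admissible and let $M\ge0$ be an integer. Define a symmetric $m$-linear form $\Phi_M$ by
\[
\Phi_M(\one^f,\bg^{m-f-c},\bh^c):=(M)_c\,\Phi(\one^f,\bg^{m-f-c},\bh^c).
\]
Then $\Phi_M$ is admissible.
\end{lemma}

\begin{proof}
Clearly $\Phi_M(\one^m)=\Phi(\one^m)\neq0$. Fix $k$ and put $l=m-k$. The Laguerre polynomial
\[
\Big(1-\frac d{dx}\Big)^Mx^l=\sum_c(-1)^c\binom lc(M)_c\,x^{l-c}
\]
has only real zeros $\mu_1,\dots,\mu_l$, by Rolle's theorem. Its coefficients alternate in sign, so all $\mu_j\ge0$. Since $e_c(\mu_1,\dots,\mu_l)=\binom lc(M)_c$, we have
\begin{align*}
\Phi_M\big((w\one+\bg)^k,(w'\one+\bh)^l\big)
&=\sum_c\binom lc(M)_c\,\Phi\big((w\one+\bg)^k,(w'\one)^{l-c},\bh^c\big)\\
&=\Phi\big((w\one+\bg)^k,w'\one+\mu_1\bh,\dots,w'\one+\mu_l\bh\big).
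\end{align*}
For $w,w'\in\hh$ this is non-zero, by Lemma \ref{lem.cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.real}]
Suppose first that $t_1,\dots,t_m>0$. Let $z\in\hh$, and let $\Phi$ be the form of Lemma \ref{lem.perm}. By Lemmas \ref{lem.weight} and \ref{lem.cone}, the form $\Phi_M$ does not vanish on the vectors $v_j=\bg+w_j\one+\mu_j\bh$, where $w_j\in\hh$ and $\mu_j\ge0$.

Multiply the $i$-th row of each permanent by $-zt_i$. This turns the entries of $\bg,\one,\bh$ into $1$, $-zt_i$ and $-z^2t_i^2$. Expanding, we find that
\[
\sum_{f+c\le m}(m-f-c)!\,f!\,c!\,(M)_c\,(-z)^f(-z^2)^c\,E_{f,c}(\bt)\;[x^fy^c]\prod_{j=1}^m(1+w_jx+\mu_jy)
\]
is non-zero for every $z\in\hh$. Its constant term in $z$ is $m!$. By Hurwitz's theorem, it still has no zeros in $\hh$ if we only assume $t_i\ge0$ and $w_j\in\rr$.

Now take $\bt,\bs$ as in the theorem, and pad both lists with zeros to a common length $m$. This does not change the numbers $E_{f,c}$. Choose $w_j=m\gamma s_j$ and $\mu_j=m\theta s_j^2$, and divide by $m!$. We conclude that
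\[
\sum_{f,c}\frac{m^{f+c}}{(m)_{f+c}}\;f!\,c!\,(M)_c\,(-\gamma z)^f(-\theta z^2)^c\,E_{f,c}(\bt)E_{f,c}(\bs)
\]
has no zeros in $\hh$. As $m\to\infty$ this polynomial tends to $P_{\bt,\bs,M}$, which has constant term $1$. So $P_{\bt,\bs,M}$ has no zeros in $\hh$. Its coefficients are real, and therefore all its zeros are real.
\end{proof}

\begin{rem}\label{rem.mcp}
For real $z$, the matrices with columns $\lambda_j\bg+\mu_j\bh$ have monotone columns. The non-vanishing of the unweighted permanent is then a case of the theorem of \cite{BHVW}. The column-by-column reduction in Lemma \ref{lem.cone} follows an idea of that paper. The additional points here are the passage to complex $z$ and the factor $(M)_c$.
\end{rem}

\section{Positivity and infinite divisibility}\label{sec.fid}

\begin{proof}[Proof of Theorem \ref{thm.main}, part 2]
Assume first that the cumulants of $a$ and $b$ are as in Proposition \ref{prop.limit}, with $\bt$ positive. By Theorem \ref{thm.real}, the numbers $x_j$ in that proposition are real. Hence, for $u_1,\dots,u_l\in\cc$,
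\[
\sum_{i,i'=1}^lu_i\bar u_{i'}K^\sigma_{i+i'}=\lim_{k\to\infty}\frac1N\sum_j\Big|\sum_{i=1}^lu_ix_j^i\Big|^2\ge0.
\]
Each $K_n^\sigma$ is a polynomial in finitely many cumulants of $a$ and $b$. By Lemma \ref{lem.approx}, where a common denominator is obtained by repeating the lists, $(K_n^\sigma)$ is conditionally positive definite for all $a,b$ as in the theorem.

The cumulants of bounded variables grow at most exponentially, and $|\XX_{2n}|\le16^n$. Thus $|K_n^\sigma|\le C^n$ for some $C$, and the measure $\nu$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fid}]
For bounded variables, apply Theorem \ref{thm.main} with $\beta=\bar\alpha$ and $\sigma=1$.

In general, choose compactly supported free regular laws converging weakly to the law of $a$, and compactly supported FID laws converging weakly to the law of $b$. Take two free variables that are uniformly distributed on $(0,1)$. Using quantile functions, realize $a$ and its approximants $a_k$ as functions of the first, and $b$ and its approximants $b_k$ as functions of the second. Then $a_k\to a$ and $b_k\to b$ in measure.

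The algebraic operations are continuous for convergence in measure \cite{Nel}. So $\alpha a_kb_k+\bar\alpha b_ka_k$ converges to $\alpha ab+\bar\alpha ba$ in measure, and hence in distribution \cite{BT}. A weak limit of FID laws is FID.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.converse}]
The free regular laws and the FID laws are stable under convolution powers, and the FID laws are stable under reflection. So Theorem \ref{thm.fid} shows that 1 implies 2. We assume 2 and proceed in three steps.

\smallskip
\textbf{Removing the cycles.} Let $b$ be bounded and FID, and take $\alpha=\beta=1$. By \eqref{eq.K},
\[
\kappa_n(a_Tb_T+b_Ta_T)=T^{n+1}K_n^{1/T},
\]
where the right-hand side is computed for $a$ and $b$. Letting $T\to\infty$, we see that $(K_n^0)$ is conditionally positive definite.

Only $c=0$ contributes to \eqref{eq.triples} when $\sigma=0$ or $\theta=0$, so $K_n^0=2^n\kappa_n(ab)$. Consequently the series $F(z):=\sum_n\kappa_n(ab)z^n$ extends analytically to $\hh$.

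The terms with $c=0$ are bicoloured plane trees with a marked edge. Cutting that edge gives the usual equations
\[
F=zAB,\qquad A=R_a(zB),\qquad B=R_b(zA).
\]
With $u=zB$ and $W(u):=uR_a(u)$, they become
\begin{equation}\label{eq.product}
F(z)=W(u),\qquad u=zR_b\big(zR_a(u)\big).
\end{equation}
Since $a$ is bounded and FID, $R_a$ and $W$ are analytic on $\hh$ and near $0$. We may assume that $W\not\equiv0$.

\smallskip
\textbf{$W$ takes no real value on $\hh$.} Suppose that it does. By the open mapping theorem, there are $z_0\in\hh$ and a real $s\ne0$ with $W(z_0)=1/s$ and $W'(z_0)\ne0$.

For $0<\varepsilon\le1$, let $b$ be $1$ plus a free Poisson variable with rate $\varepsilon$ and jump $s$. Then $R_b(v)=1+\varepsilon s/(1-sv)$, and \eqref{eq.product} reads
\[
u=z+\frac{\varepsilon sz}{1-szR_a(u)}.
\]
The corresponding functions $F_\varepsilon$, as well as $R_a$, are analytic on $\hh\cup D$, where $D$ is a disc about $0$ that does not depend on $\varepsilon$.

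Let $\Gamma\subset\hh$ be a small circle about $z_0$ whose closed disc contains no other zero of $1-sW$. Choose a connected open set $\Omega$ that contains $0$ and $\Gamma$, and whose closure is a compact subset of $\hh\cup D$ free of zeros of $1-sW$. For small $\varepsilon$, the implicit function theorem gives an analytic solution
\[
u_\varepsilon(z)=z+\frac{\varepsilon sz}{1-sW(z)}+O(\varepsilon^2),
\]
uniformly on $\Omega$. Near $0$ it agrees with the unique power series solution, so $F_\varepsilon=W\circ u_\varepsilon$ on $\Omega$. By Cauchy's theorem,
\[
0=\oint_\Gamma F_\varepsilon\,dz=\varepsilon\oint_\Gamma\frac{szW'(z)}{1-sW(z)}\,dz+O(\varepsilon^2)=-2\pi i\,z_0\,\varepsilon+O(\varepsilon^2).
\]
This is impossible for small $\varepsilon$.

\smallskip
\textbf{Conclusion.} The imaginary part of $W$ has constant sign on $\hh$. Replacing $a$ by $-a$ replaces $W(u)$ by $W(-u)$ and reverses this sign, so we may assume that it is positive. Then $W$ is a Pick function that is analytic and zero at the origin. Its Nevanlinna representation is
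\[
W(u)=\int\frac{u}{1-xu}\,d\nu_a(x),
\]
with $\nu_a$ a compactly supported finite positive measure. Thus $\kappa_n(a)=\int x^{n-1}d\nu_a$ for $n\ge1$.

Since $a$ is FID, $(\kappa_n(a))_{n\ge2}$ is also the moment sequence of a compactly supported positive measure. That measure must be $x\,d\nu_a(x)$. Hence $\nu_a$ lives on $[0,\infty)$, which is \eqref{eq.regular}.
\end{proof}

\section{Applications}\label{sec.app}

\subsection{Commutators with a linear term}

\begin{proof}[Proof of Corollary \ref{cor.comm}]
The approximation in the proof of Theorem \ref{thm.fid} lets us assume that $a,b$ are bounded. Replacing $(a,b)$ by $(-a,-b)$ if necessary, we may assume that $\lambda\ge0$. By Lemma \ref{lem.approx}, we may also assume that $\kappa_d(a)=p_d(\bt)/N$ for a real list $\bt$.

For $\gamma>0$, put $\alpha=\gamma/2+i$ and $\beta=\bar\alpha$. Then
\[
\alpha(a+\lambda/\gamma)b+\beta b(a+\lambda/\gamma)=\lambda b+i(ab-ba)+\tfrac\gamma2(ab+ba).
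\]
Apply \eqref{eq.triples} to the left-hand side and let $\gamma\to0$. Each element of $X$ contributes a factor $\gamma$, and only a fixed point of $\xi$ can compensate for it. So a term survives only if $\xi$ fixes $X$ pointwise. In that case each element of $X$ contributes $\gamma\kappa_1(a)+\lambda\to\lambda$, and the remaining cycles of $\xi$ have even degree.

The cumulants of $\lambda b+i(ab-ba)$ therefore depend on $a$ only through its even cumulants, and we may replace each $t_i$ by $|t_i|$. Then $a+\lambda/\gamma$ is free regular. Theorem \ref{thm.main} applies for every $\gamma>0$, and conditional positive definiteness passes to the limit.
\end{proof}

\subsection{Two free Poisson variables of parameter 1}

We use the following theorem of Goulden and Jackson \cite{GJ}. Fix three cycle types on $m$ points, with $\ell_1,\ell_2,\ell_3$ cycles, where $\ell_1+\ell_2+\ell_3=2m+1$. A given $m$-cycle has
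\[
m^2\prod_{i=1}^3\frac{(\ell_i-1)!}{A_i}
\]
factorizations into three permutations of these types. Here $A_i$ is the product of the factorials of the multiplicities of the cycle lengths in the $i$-th type.

\begin{proof}[Proof of Corollary \ref{cor.levels}]
Take $\alpha=\beta=1$ and $\kappa_d(a)=\kappa_d(b)=1$ for all $d$, so that
\[
K_n^\sigma=2\sum_r|\YY_{2n}^{(r)}|\,\sigma^r.
\]
In Proposition \ref{prop.limit}, both repeated lists have length $N$, so $P_N$ has degree at most $2N$. Take $\sigma=1$ and pad the real numbers $x_j$ with zeros until there are $2N$ of them. The moments of the probability measure $\frac1{2N}\sum_j\delta_{x_j}$ converge to $|\YY_{2n}|$. This proves the first assertion.

For the second, put $m=f+c$, and let $\bar\rho$ be the extension of $\rho$ by the identity on $X$. By \eqref{eq.euler}, a triple lies in $\TT_{f,c}$ if and only if $\xi\eta\bar\rho$ is an $m$-cycle and $\#\xi+\#\eta+\#\bar\rho=2m+1$.

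The sum of $(\ell_i-1)!/A_i$ over the types with $\ell_i$ cycles is $\frac1m\binom m{\ell_i}$. Fix the type of $\bar\rho$, with $\ell$ cycles of lengths $l_1,\dots,l_\ell$. Summing over the other two types by Vandermonde's identity, and over all $m$-cycles, we find
\[
(m-1)!\,\frac{(\ell-1)!}{A_3}\binom{2m}{\ell-1}
\]
such triples of permutations. There are $m!/(A_3\,l_1\cdots l_\ell)$ permutations of the given type. So each $\bar\rho$ admits
\[
\frac{(\ell-1)!}{m}\binom{2m}{\ell-1}\,l_1\cdots l_\ell
\]
pairs $(\xi,\eta)$.

If $\rho$ has $r$ cycles, then $\ell=f+r$. The sum of the products of the cycle lengths over all such $\rho$ is the Lah number $\frac{c!}{r!}\binom{c-1}{r-1}$. Substituting in \eqref{eq.triples} gives
\[
2|\YY_{2n}^{(r)}|=\sum_{f+2c=n}\frac{n\,2^f}{f!\,r!}\binom{c-1}{r-1}\frac{(f+r-1)!}{f+c}\binom{2f+2c}{f+r-1},
\]
which is the stated formula.
\end{proof}

For instance, the formula gives $|\YY_8^{(1)}|=41$, $|\YY_8^{(2)}|=2$, $|\YY_{10}^{(1)}|=290$ and $|\YY_{10}^{(2)}|=25$, in agreement with the table in \cite{Per}.

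\end{document}
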